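\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\glim}{\mathrm g\mbox{-}\kern-2pt\varinjlim}
\newcommand{\LP}{\operatornamewithlimits{\overrightarrow{\textstyle\prod}}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IN}{\mathbb N}
\newcommand{\IE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\evol}{evol}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
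\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Direct limits of Banach--Lie groups]{Direct limits of Banach--Lie groups in the categories of topological groups and of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the direct limit of a tower $(G_n)$ of Banach--Lie groups in the category of topological groups is a regular analytic Lie group, and is also the direct limit in the category of Lie groups, whenever the space $\varinjlim L(G_n)$ is complemented in a countable direct sum of Banach spaces. This covers all towers of Hilbert--Lie groups and needs no assumption on the exponential function. The conclusion fails for general towers: we construct a tower of metabelian Lie groups, modelled on separable reflexive Banach spaces, that has no direct limit in the category of Lie groups.
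\end{abstract}

\maketitle

\section{Introduction}

Consider a tower
$$G_0\subset G_1\subset G_2\subset\cdots$$
of topological groups and its union $G$. With the finest group topology for which all inclusions $G_n\to G$ are continuous, $G$ is the direct limit $\glim G_n$ in the category of topological groups. Tatsuuma, Shimomura and Hirai \cite{TSH}, and later Banakh and Repov\v s \cite{BR}, found conditions under which this topology can be described explicitly. For the balanced towers of \cite{BR}, for instance, a base at the neutral element $e$ is formed by the {\em product sets}
$$\LP_{n\in\w}U_n=\bigcup_{m\in\w}U_0U_1\cdots U_m,$$
where $U_n$ is a neighborhood of $e$ in $G_n$. Such descriptions were used in \cite{BMRSY} to recognize groups that are locally homeomorphic to LF-spaces.

Many of the towers behind this theory consist of Lie groups, and for them one wants more than a local homeomorphism. Is $G$ again a Lie group? Does the tower at least have a direct limit in the category of Lie groups? For finite-dimensional groups $G_n$ both answers are affirmative. This was proved by Natarajan, Rodr\'\i guez-Carrington and Wolf \cite{NRW} when the exponential function provides a chart, and by Gl\"ockner \cite{Gl05} in general. For infinite-dimensional groups both questions appear in Gl\"ockner's survey \cite[\S1.6 and \S2]{Gl11}, which notes that neither a general construction nor a counterexample was known.

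The main existence result for Banach--Lie groups is due to Dahmen \cite[Theorem C]{Da10}, with regularity treated in \cite{Da14}. It allows inclusions that are not embeddings. However, it requires the brackets of all the Lie algebras $L(G_n)$ to have a common bound in norms for which the inclusions are contractive, and its chart is the exponential function. Already in finite dimensions that function need not be locally injective, see \cite{Gl05}. The constructions of \cite{Gl07} start from a given system of compatible charts. Lie structures in the weaker sense of the convenient calculus are obtained, under further hypotheses, in \cite{CP}.

In this paper we show that for towers of Banach--Lie groups the answer depends on the geometry of the underlying Banach spaces. After the preliminary Section~\ref{s:pre}, we introduce in Section~\ref{s:retr} the class of {\em retractive} towers. Its definition ignores the Lie brackets, and it contains every tower in which $L(G_n)$ is complemented in $L(G_{n+1})$, in particular every tower of Hilbert--Lie groups. In Sections~\ref{s:chart} and \ref{s:Lie} we prove that for such a tower $\glim G_n$ is a regular analytic Lie group and is the direct limit in the category of Lie groups (Theorem~\ref{t:yes}). In Sections~\ref{s:rigid} and \ref{s:no} we construct a tower of Banach--Lie groups with no direct limit in the category of Lie groups, whose union has no Lie group structure with Lie algebra $\varinjlim L(G_n)$ compatible with the tower (Theorem~\ref{t:no}). This happens although the exponential function of each $G_n$ is a global diffeomorphism. Section~\ref{s:OP} lists what remains open.

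\section{Towers of Banach spaces and of Banach--Lie groups}\label{s:pre}

Lie groups are understood in the sense of Milnor: they are modelled on Hausdorff locally convex spaces, and a map is smooth if its iterated directional derivatives exist and are jointly continuous, see \cite{Mil}, \cite{Ne}, \cite{GN}. On Banach spaces this is equivalent to smoothness in the sense of Fr\'echet. A real analytic map is the restriction of a complex analytic map between open subsets of the complexifications. We write $\IK$ for $\IR$ or $\IC$, and $\w=\{0,1,2,\dots\}$.

Let $H$ be a Lie group with Lie algebra $L(H)$. The {\em logarithmic derivative} of a $C^1$-curve $c:[0,1]\to H$ is the curve $c^{-1}\dot c$ in $L(H)$. If $c(0)=e$, then $c$ is determined by $\gamma=c^{-1}\dot c$, and we put $\evol(\gamma)=c(1)$. The group $H$ is {\em regular} if $\evol$ is defined and smooth on $C^\infty([0,1],L(H))$. This does not follow from completeness of the model space \cite{HS}. For a Banach--Lie group, $\evol$ is defined and smooth on all of $C([0,1],L(H))$.

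Let $E_0\subset E_1\subset\cdots$ be Banach spaces, each closed in the next one. We always choose the norms so that the inclusions are isometric. The locally convex direct limit $E=\varinjlim E_n$ is Hausdorff and complete, induces on each $E_n$ its own topology, and each of its bounded subsets lies in some $E_n$. For a sequence $r=(r_n)_{n\in\w}$ of positive numbers put
$$O_n(r)=\{x_0+\dots+x_n\;;\;x_k\in E_k,\ \|x_k\|<r_k\},\qquad O(r)=\bigcup_{n\in\w}O_n(r).$$
The set $O_n(r)$ is open, convex and bounded in $E_n$, and the open sets $O(r)$ form a base at $0$ in $E$. Applying \cite[Theorem A]{Da10} to the norms whose open unit balls are the sets $O_n(r)$, we get the following criterion.

\begin{lemma}[Dahmen]\label{l:Dahmen}
Let the spaces $E_n$ be complex. A map from $O(r)$ to a complex locally convex space is analytic if it is analytic and bounded on each $O_n(r)$. In particular, a map on $E$ is analytic if its restriction to each $E_n$ is analytic and bounded on bounded sets.
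\end{lemma}

We also need the local description of Lie groups, see \cite[III, \S1.9, Proposition 18]{Bou} and, for locally convex models, \cite[\S1]{Da10}.

\begin{lemma}\label{l:local}
Let $U\ni e$ be a subset of a group $G$, endowed with the structure of a $\IK$-analytic manifold. Assume that $(g,h)\mapsto gh^{-1}$ maps a neighborhood of $(e,e)$ analytically into $U$, and that each inner automorphism of $G$ maps a neighborhood of $e$ analytically into $U$. Then $G$ has a $\IK$-analytic Lie group structure that agrees with the structure of $U$ near $e$.
\end{lemma}

By a {\em tower of Banach--Lie groups} we mean a sequence $G_0\subset G_1\subset\cdots$ of Banach--Lie groups over $\IK$ whose inclusions are analytic homomorphisms and topological embeddings. As the exponential functions are local homeomorphisms, $\g_n=L(G_n)$ is then a closed subalgebra of $\g_{n+1}$. We write
$$G=\bigcup_{n\in\w}G_n,\qquad \g=\varinjlim\g_n .$$
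For $\IK=\IR$ let $\g^c=\varinjlim\g_n^c$ be the complexification of $\g$, with a conjugation invariant norm extending that of $\g$. For $\IK=\IC$ put $\g^c=\g$. By Lemma~\ref{l:Dahmen} the bracket of $\g$ is continuous. Finally, let
$$f(z)=\frac{e^z-1}{z},\qquad b(z)=\frac1{f(z)}=\sum_{j\in\w}b_jz^j .$$
The last series has radius of convergence $2\pi$.

\section{Retractive triples and towers}\label{s:retr}

Like the balanced property of \cite{BR}, our hypothesis concerns three consecutive groups.

\begin{definition}
A triple $H\subset\Gamma\subset\Gamma'$ of Banach--Lie groups is {\em retractive} if there is a bounded linear operator $L(\Gamma')\to L(\Gamma)$ fixing every vector of $L(H)$. A tower $(G_n)_{n\in\w}$ is {\em retractive} if each triple $G_n\subset G_{n+1}\subset G_{n+2}$ is retractive.
\end{definition}

The operator need not be a projection or a homomorphism. A retractive tower gives a partition of unity on $\g$ in the sense of De Wilde \cite{DW}:

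\begin{proposition}\label{p:T}
For a retractive tower there are continuous linear operators $T_k:\g\to\g_{k+1}$, $k\in\w$, such that for every $x\in\g_n$
$$T_kx\in\g_n\ \text{ for all }k,\qquad T_kx=0\ \text{ for }k>n,\qquad x=T_0x+\dots+T_nx .$$
\end{proposition}

\begin{proof}
Let $R_n:\g_{n+2}\to\g_{n+1}$ be a bounded operator fixing $\g_n$. For $m\ge k$ and $x\in\g_m$ put $S_kx=R_kR_{k+1}\cdots R_mx$. This does not depend on $m$, since $R_{m+1}x=x$. So $S_k:\g\to\g_{k+1}$ is a continuous operator fixing $\g_k$. Put $S_{-1}=0$ and $T_k=S_k-S_{k-1}$. For $x\in\g_n$ the last two properties are clear. Moreover $T_kx\in\g_{k+1}\subset\g_n$ for $k<n$, and $T_nx=x-S_{n-1}x\in\g_n$.
\end{proof}

Up to passing to a subtower, retractivity is a property of the topological vector space $\g$ alone.

\begin{proposition}\label{p:intr}
A tower of Banach--Lie groups has a retractive subtower if and only if $\g$ is isomorphic to a complemented subspace of a countable direct sum of Banach spaces.
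\end{proposition}

\begin{proof}
For a retractive tower, $x\mapsto(T_kx)_{k\in\w}$ is a continuous right inverse of the summation map $\bigoplus_k\g_{k+1}\to\g$. Conversely, let $i:\g\to\bigoplus_kX_k$ and $P:\bigoplus_kX_k\to\g$ be continuous operators with $Pi=\id$, where the $X_k$ are Banach spaces. Given $n$, the space $i(\g_n)$ lies in a finite partial sum $X$, and $P(X)\subset\g_m$ for some $m>n$. Inserting the projection onto $X$ between $i$ and $P$, we get a continuous operator $\g\to\g_m$ fixing $\g_n$. Iterating $n\mapsto m$ gives a retractive subtower.
\end{proof}

\begin{example}\label{ex:split}
If each $\g_n$ is complemented in $\g_{n+1}$, then the tower is retractive. This holds if the $\g_n$ are isomorphic to Hilbert spaces, or if each $\g_n$ has finite codimension in $\g_{n+1}$.

For a concrete case, start with an infinite-dimensional complex Hilbert space $H_0$, put $H_{n+1}=H_n\oplus(H_n\otimes H_n)$, and embed $G_n=GL(H_n)$ into $G_{n+1}$ by $g\mapsto g\oplus(g\otimes g)$. Compression to $H_n$ shows that $\g_n$ is complemented in $\g_{n+1}$. If $P\ne0,1$ is an orthogonal projection of $H_0$, then $\ad(iP)$ has the eigenvalue $2^ni$ on $\g_n$. So the differential of the exponential function has a kernel at each of the points $2\pi i2^{-n}P\to0$, and the theorem of Dahmen does not apply.
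\end{example}

\section{Coordinates on the union of a retractive tower}\label{s:chart}

In this section $(G_n)_{n\in\w}$ is a retractive tower, and the operators $T_k$ of Proposition~\ref{p:T} are extended to $\g^c$. In place of the exponential function we use a variant of the canonical coordinates of the second kind:
$$\phi:\g\to G,\qquad\phi(x)=\exp(T_0x)\exp(T_1x)\exp(T_2x)\cdots .$$
For $x\in\g_n$ only the first $n+1$ factors can differ from $e$, and they lie in $G_n$. Hence $\phi$ restricts to an analytic map $\g_n\to G_n$, whose differential at $0$ is the identity. For $x,y\in\g_n$ the vector $\phi(x)^{-1}d\phi(x)y$ equals
\begin{equation}\label{kappa}
\kappa(x)y=\sum_{k\le n}e^{-\ad T_nx}\cdots e^{-\ad T_{k+1}x}f(-\ad T_kx)T_ky+\sum_{k>n}T_ky .
\end{equation}
Formula (\ref{kappa}) makes sense for all $x\in\g_n^c$ and $y\in\g^c$, and its value does not depend on $n$. For $m\ge n$ it defines an analytic map $\kappa:\g_n^c\to\LL(\g_m^c)$ into the algebra of bounded operators on $\g^c_m$. This map is bounded, and hence Lipschitz, on bounded sets. The main point is that
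\begin{equation}\label{low}
\kappa(x)y-y\in\g_{n+1}^c\qquad\text{for all $x\in\g_n^c$ and $y\in\g^c$},
\end{equation}
because the first sum in (\ref{kappa}) involves only $T_0y,\dots,T_ny\in\g^c_{n+1}$. Consequently, the large brackets of the later algebras $\g_m$ do not affect the invertibility of $\kappa(x)$.

\begin{lemma}\label{l:D}
There is a sequence $r$ such that the sets $D_n=O_n(r)\subset\g_n^c$ have the following properties:
\begin{enumerate}
\item[(a)] for each $m\ge n$, the operators $\kappa(x)\in\LL(\g_m^c)$, $x\in D_n$, are invertible and their inverses are uniformly bounded;
\item[(b)] if $x_i\in D_n\cap\g_n$ and $\phi(x_i)\to e$ in $G_n$, then $x_i\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $r_n$ by induction, starting from $D_{-1}=\{0\}$ and $\kappa(0)=\id$. Every $x\in D_n$ is a sum $x'+u$ with $x'\in D_{n-1}$, $u\in\g_n^c$ and $\|u\|<r_n$. If $x\in\g_n$, then taking real parts we may assume $x',u\in\g_n$.

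Since $\kappa$ is Lipschitz on bounded sets, property (a) of $D_{n-1}$ implies property (a) of $D_n$ for $m=n$ and $m=n+1$, provided $r_n$ is small. Let $m>n+1$ and $x\in D_n$. By (\ref{low}), the operator $J=\kappa(x)-\id$ maps $\g_m^c$ into $\g_{n+1}^c$. Therefore
$$\id-\big(\kappa(x)|\g_{n+1}^c\big)^{-1}J$$
is the inverse of $\kappa(x)$ on $\g_m^c$. This proves (a) for all $m\ge n$.

For (b), choose $\e>0$ such that $\phi$ maps the open $2\e$-ball of $\g_n$ homeomorphically onto an open subset of $G_n$. The group $G_{n-1}$ carries the topology induced by $G_n$. So property (b) of $D_{n-1}$ gives a neighborhood $W$ of $e$ in $G_n$ such that
$$x'\in D_{n-1}\cap\g\ \text{ and }\ \phi(x')\in WW^{-1}\quad\text{imply}\quad\|x'\|<\e .$$
The curve $t\mapsto\phi(x')^{-1}\phi(x'+tu)$ has logarithmic derivative $\kappa(x'+tu)u$, which tends to $0$ with $\|u\|$, uniformly in $x'\in D_{n-1}$. So we can take $r_n<\e$ so small that always $\phi(x'+u)\in\phi(x')W$. Now if $x\in D_n\cap\g_n$ and $\phi(x)\in W$, then $\phi(x')\in WW^{-1}$ and hence $\|x\|<2\e$. By the choice of $\e$, this implies (b).
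\end{proof}

Next we solve the evolution equation in these coordinates. Let $C_n=C([0,1],\g_n^c)$ with the sup-norm, and $C=\varinjlim C_n$. We claim that $C=C([0,1],\g^c)$ with the topology of uniform convergence. The two sets coincide because compact subsets of $\g^c$ lie in the steps, and the topology of $C$ is clearly the finer one. Conversely, for any positive sequence $\delta$ the set $\{x\;;\;\|T_kx\|<\delta_{k+1}\text{ for all }k\}$ is a neighborhood of $0$ in $\g^c$, and each curve $\gamma=\sum_kT_k\gamma$ with values in it belongs to $O(\delta)\subset C$.

\begin{lemma}\label{l:E}
There are an open neighborhood $Q$ of $0$ in $C$ and an analytic map $\EE:Q\to\bigcup_nD_n\subset\g^c$ with $\EE(0)=0$ and with the following property. If $\gamma\in Q$ takes values in $\g$, then $\EE(\gamma)\in\g$ and $\phi(\EE(\gamma))=\evol(\gamma)$, the evolution being computed in any $G_n$ whose Lie algebra contains the curve $\gamma$.
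\end{lemma}

\begin{proof}
We choose $\delta_n>0$ by induction so that for each $\gamma\in Q_n=O_n(\delta)\subset C_n$ the problem
\begin{equation}\label{ode}
\dot\eta=\kappa(\eta)^{-1}\gamma,\qquad\eta(0)=0
\end{equation}
has a solution $\eta_\gamma:[0,1]\to D_n$. We start from $Q_{-1}=\{0\}$ and $\eta_0=0$.

By Lemma~\ref{l:D}, the map $\kappa^{-1}:D_n\to\LL(\g_n^c)$ is bounded by some $M$ and is Lipschitz with some constant $L$. Write $\gamma=\gamma'+\beta$ with $\gamma'\in Q_{n-1}$ and $\|\beta\|<\delta_n$. As long as the solution $\eta$ of (\ref{ode}) exists in $D_n$,
$$\|\dot\eta-\dot\eta_{\gamma'}\|\le M\delta_n+L\|\gamma'\|\,\|\eta-\eta_{\gamma'}\| .$$
By Gronwall's inequality, $\|\eta-\eta_{\gamma'}\|\le M\delta_ne^{L(\delta_0+\dots+\delta_{n-1})}$. Choose $\delta_n$ so that this bound is less than $r_n/2$. Since $\eta_{\gamma'}$ runs in $D_{n-1}$, the curve $\eta$ stays at distance at least $r_n/2$ from the complement of $D_n$ in $\g_n^c$. So it exists on all of $[0,1]$.

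The solutions of (\ref{ode}) are unique and depend analytically on the parameter $\gamma\in Q_n$. Thus $\EE(\gamma)=\eta_\gamma(1)$ is well defined on $Q=O(\delta)$, and it is analytic and bounded on each $Q_n$. By Lemma~\ref{l:Dahmen} it is analytic on $Q$. If $\gamma$ takes values in $\g$, then so does $\eta_\gamma$, by uniqueness, and $\phi\circ\eta_\gamma$ has logarithmic derivative $\kappa(\eta_\gamma)\dot\eta_\gamma=\gamma$.
\end{proof}

\section{The Lie group $\glim G_n$}\label{s:Lie}

\begin{theorem}\label{t:yes}
Let $(G_n)_{n\in\w}$ be a tower of Banach--Lie groups over $\IK$ such that $\g=\varinjlim L(G_n)$ is isomorphic to a complemented subspace of a countable direct sum of Banach spaces. Then $G=\bigcup_{n\in\w}G_n$ has a $\IK$-analytic Lie group structure with the following properties:
\begin{enumerate}
\item the inclusions $G_n\to G$ are analytic and induce an isomorphism $\g\to L(G)$ of topological Lie algebras;
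\item $G$ carries the topology of $\glim G_n$, and the product sets form a base at $e$;
\item $G$ is regular; moreover, $\evol$ is defined and analytic on $C([0,1],\g)$;
\item a homomorphism from $G$ to any Lie group is smooth if it is smooth on each $G_n$. Thus $G$ is the direct limit of the tower in the category of Lie groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to a subtower does not change $G$, $\g$ or $\glim G_n$, and every product set of a tower contains a product set of the subtower. So by Proposition~\ref{p:intr} we may assume that the tower is retractive, and we use the notation of Section~\ref{s:chart}.
\smallskip

1. For $x,y\in\g_n^c$ define curves in $\g_n^c$ by
$$\gamma_x(t)=\kappa(tx)x,\qquad\gamma_{x,y}(t)=e^{t\ad T_0y}\cdots e^{t\ad T_ny}\big(\gamma_x(t)-\gamma_y(t)\big).$$
For $x,y\in\g$ these are the logarithmic derivatives of $\phi(tx)$ and of $\phi(tx)\phi(ty)^{-1}$. By Lemma~\ref{l:Dahmen}, the maps $x\mapsto\gamma_x$ and $(x,y)\mapsto\gamma_{x,y}$ into $C$ are analytic on $\g^c$ and on $\g^c\times\g^c$, respectively. Hence $\mu(x,y)=\EE(\gamma_{x,y})$ is defined and analytic near $(0,0)$. For $x,y\in\g$ it takes values in $\g$ and satisfies
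\begin{equation}\label{mu}
\phi(\mu(x,y))=\phi(x)\phi(y)^{-1},\qquad\mu(y,y)=0 .
\end{equation}

We show that $\phi$ is injective near $0$. Choose a convex open neighborhood $\Omega$ of $0$ in $\g$ such that the left-hand side of
\begin{equation}\label{assoc}
\mu\big(\mu(x,y),\mu(0,y)\big)=x
\end{equation}
is defined on $\Omega\times\Omega$. If $x,y\in\g_n$ are small, then both sides of (\ref{assoc}) are small elements of $\g_n$, and by (\ref{mu}) they have the same image under $\phi$. As $\phi$ is injective near $0$ in $\g_n$, they are equal. By the identity theorem, (\ref{assoc}) holds on the convex set $(\Omega\cap\g_n)^2$ for every $n$, and hence on $\Omega^2$. Now let $x,y\in\Omega$ and $\phi(x)=\phi(y)$. The point $\mu(x,y)$ lies in some $D_n\cap\g_n$ and is mapped to $e$ by $\phi$. So $\mu(x,y)=0=\mu(y,y)$ by Lemma~\ref{l:D}(b), and (\ref{assoc}) gives $x=y$.

Transport the manifold structure of $\Omega$ to $U=\phi(\Omega)$. By (\ref{mu}), the first hypothesis of Lemma~\ref{l:local} holds. For $g\in G$, the operator $\Ad(g)$ is bounded on $\g_n^c$ for all large $n$, so it acts continuously on $C$. The map $x\mapsto\EE(\Ad(g)\gamma_x)$ is thus analytic near $0$, vanishes at $0$, and satisfies
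$$\phi\big(\EE(\Ad(g)\gamma_x)\big)=g\phi(x)g^{-1}\qquad\text{for $x\in\g$ near $0$}.$$
This is the second hypothesis of Lemma~\ref{l:local}. So $G$ is an analytic Lie group, and $\phi$ is an analytic diffeomorphism near $0$. In the local coordinates given by $\phi$ on $G_n$ and on $G$, the inclusion $G_n\to G$ is the inclusion $\g_n\to\g$. This proves (1).
\smallskip

2. Given neighborhoods $U_n\subset G_n$ of $e$, the set
$$\{x\in\g\;;\;\exp(T_kx)\in U_{k+1}\text{ for all }k\in\w\}$$
is a neighborhood of $0$ in $\g$, and $\phi$ maps it into $\LP_{n\in\w}U_n$. So every product set is a neighborhood of $e$ in the Lie group $G$. Every neighborhood of $e$ in $\glim G_n$ contains a product set \cite[Proposition 2.1]{BR}. Finally, by (1), the topology of the Lie group $G$ is weaker than that of $\glim G_n$. These three facts give (2).
\smallskip

3. A continuous curve $\gamma$ in $\g$ lies in some $\g_n$, so it has an evolution in $G_n$ and hence in $G$. By Lemma~\ref{l:E}, $\evol=\phi\circ\EE$ is analytic on a neighborhood $Q'$ of $0$ in $C([0,1],\g)$. For every $N\in\IN$,
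$$\evol(\gamma)=\evol(\gamma_0)\cdots\evol(\gamma_{N-1}),\quad\text{where }\gamma_j(t)=\tfrac1N\gamma\big(\tfrac{j+t}N\big).$$
The maps $\gamma\mapsto\gamma_j$ are linear and continuous, and for a given $\gamma$ all the $\gamma_j$ lie in $Q'$ when $N$ is large. So $\evol$ is analytic everywhere.
\smallskip

4. Let $\lambda:G\to H$ be a homomorphism to a Lie group that is smooth on each $G_n$. By (2) it is continuous. The maps $L(\lambda|G_n)$ combine to a continuous linear map $\Lambda:\g\to L(H)$. Consider $F=\lambda\circ\phi$ near $0$. Any two vectors $x,y$ lie in a common $\g_n$, so the directional derivative $dF(x)y$ exists and equals the left translate
$$dF(x)y=F(x)\cdot\Lambda(\kappa(x)y)\in TH .$$
The map $(x,y)\mapsto\kappa(x)y$ is analytic by Lemma~\ref{l:Dahmen}. Hence if $F$ is of class $C^k$, then so is $dF$, and $F$ is of class $C^{k+1}$. Starting from $k=0$, we conclude that $\lambda$ is smooth near $e$ and thus everywhere.
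\end{proof}

\begin{corollary}\label{c:Hilbert}
For every tower $(G_n)_{n\in\w}$ of Hilbert--Lie groups, $\glim G_n$ is a regular analytic Lie group and is the direct limit of the tower in the category of Lie groups. The same holds for every tower of Banach--Lie groups in which each $L(G_n)$ is complemented in $L(G_{n+1})$.
\end{corollary}

\section{A rigid pair of Banach--Lie groups}\label{s:rigid}

From now on $\IK=\IR$. In this section we construct a Banach--Lie group $B$ with an abelian subgroup $A$ such that $B$ has no uniformly smooth coordinates along a large ball of $A$.

Two mechanisms are combined. The first is a norm in which many subalgebras overlap and cannot be separated, an idea borrowed from the theory of multiple gaps \cite{AT}. It forces the Taylor series of any chart to contain the coefficients $b_j$. The second is the lack of smoothness of $\ell_1$, which goes back to Kurzweil \cite{Ku}. It forces these coefficients to satisfy Cauchy estimates, although the chart is merely smooth.

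Fix $K,N\in\IN$. Let $V=\IR[z_1,\dots,z_K]/(z_1^2,\dots,z_K^2)$. Its elements are sums $v=\sum_Sv_Sz_S$ over the sets $S\subset\{1,\dots,K\}$, where $z_S=\prod_{k\in S}z_k$. The norm $\|v\|=\sum_S|v_S|$ is submultiplicative. Let $Z\subset V$ be the linear span of $z_1,\dots,z_K$, and let $\fh=V\times Z$ be the nilpotent metabelian Lie algebra with
$$[(v,a),(v',a')]=(av'-a'v,0),\qquad\|(v,a)\|=\|v\|+\|a\| .$$
The two components of a map $P$ into $\fh$ are denoted by $P^V$ and $P^Z$. A nilpotent Lie algebra is a group under the Campbell--Hausdorff product $*$. The map $(v,a)\mapsto(f(a)v,a)$ is an isomorphism of $(\fh,*)$ onto the group $V\rtimes Z$ with multiplication $(v,a)(v',a')=(v+e^av',a+a')$. Hence
\begin{equation}\label{bch}
(v,0)*(0,a)=(b(a)v,a).
\end{equation}

Choose a sequence $u_1=0,u_2,u_3,\dots$ that is dense in the closed unit ball of $V$ and does not depend on $N$. Let $I=\{1,\dots,N\}^N$. A {\em line of direction $i$} is a set of $N$ points of $I$ that differ only in the $i$th coordinate. For such a line $\ell$ put $u_\ell=u_i$. Distinct lines have at most one common point.

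Let $\ZZ_{K,N}$ be the space of families $a=(a_t)_{t\in I}$ in $Z$, and let $W_{K,N}$ be the space of families $w=(w_{\ell,t})$ in $V$ indexed by the pairs $t\in\ell$. Their norms are
$$\|a\|=\max_{t\in I}\|a_t\|,\qquad\|w\|=\max_\ell\sum_{t\in\ell}\|w_{\ell,t}\| .$$
The first space acts on the second by $(aw)_{\ell,t}=a_tw_{\ell,t}$, and $\|aw\|\le\|a\|\|w\|$. For an element $x=(v_t,a_t)_{t\in I}$ of the Lie algebra $\fb_{K,N}=\fh^I$ put
$$\zeta x=(a_t)\in\ZZ_{K,N},\qquad\sigma x=(v_t-a_tu_\ell)\in W_{K,N},\qquad\|x\|=\max\{\|\sigma x\|,\|\zeta x\|\}.$$
A direct computation gives
\begin{equation}\label{cocycle}
\sigma[x,y]=(\zeta x)(\sigma y)-(\zeta y)(\sigma x),\qquad\zeta[x,y]=0,
\end{equation}
so $\|[x,y]\|\le2\|x\|\|y\|$. Let $\fa_{K,N}$ be the abelian subalgebra defined by $v_t=0$ for all $t$.

Let $\fa\subset\fb$, $W$ and $\ZZ$ be the $\ell_2$-sums of these finite-dimensional spaces over all $(K,N)\in\IN^2$. Then $\fb$ is a separable reflexive metabelian Banach--Lie algebra, and $\fa$ is a closed abelian subalgebra. The blockwise product $*$ makes $\fb$ a Banach--Lie group $B$ whose exponential function is the identity. Indeed, near any pair of points, $*$ is polynomial on finitely many blocks and is given by the convergent Campbell--Hausdorff series on the sum of the other blocks. The subspace $\fa$ is an abelian subgroup $A$ of $B$.

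For fixed $K,N$ and $t\in I$, let $e_t:\fh\to\fb$ be the inclusion of the factor with index $t$ in the block $(K,N)$, and let $q_t:\fb\to\fh$ be the projection onto it. Then $\|e_t\|\le1$ and, since $u_1=0$, also $\|q_t\|\le2$. For a map $\Theta$ from a subset of $\fb$ to $\fb$ we define its {\em average}
$$\overline\Theta(h)=\frac1{|I|}\sum_{t\in I}q_t\Theta(e_th)\in\fh ,$$
which depends on $K$ and $N$. The next lemma says that averages of polynomials almost preserve the subalgebras $\{(au_i,a)\;;\;a\in Z\}$ of $\fh$. Its proof is the classical way of estimating the diagonal of a multilinear form on $\ell_\infty$.

\begin{lemma}\label{l:gap}
Let $P(x)=\beta(x,\dots,x)$, where $\beta:\fb^k\to\fb$ is a bounded $k$-linear map and $k\ge1$. If $i\le N$, $a\in Z$ and $h=(au_i,a)$, then
$$\big\|\overline P^V(h)-\overline P^Z(h)u_i\big\|\le\frac{\|\beta\|(2\|a\|)^k}N .$$
\end{lemma}

\begin{proof}
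Fix a line $\ell$ of direction $i$. Every vector $x=\sum_{t\in\ell}\pm e_th$ has norm at most $2\|a\|$. Indeed, $\sigma x$ vanishes on $\ell$, and any other line $\ell'$ contributes at most one term, of norm $\|a(u_i-u_{\ell'})\|$.

For $y\in\fb$ let $\sigma_t(y)\in V$ be the coordinate of $\sigma y$ with index $(\ell,t)$ in the block $(K,N)$. Choose functionals $\lambda_t\in V^*$ of norm one with $\lambda_t\sigma_t(P(e_th))=\|\sigma_t(P(e_th))\|$. Let $\e_{j,t}$, for $j\le k$ and $t\in\ell$, be independent uniformly distributed signs, and put $x_j=\sum_{t\in\ell}\e_{j,t}e_th$. Then
$$\sum_{t\in\ell}\|\sigma_t(P(e_th))\|=\IE\sum_{t\in\ell}\e_{1,t}\cdots\e_{k,t}\,\lambda_t\sigma_t\big(\beta(x_1,\dots,x_k)\big)\le\|\beta\|(2\|a\|)^k .$$
The $N^{N-1}$ lines of direction $i$ partition $I$. It remains to sum over them and to divide by $|I|=N^N$.
\end{proof}

\begin{proposition}\label{p:rigid}
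Let $\Theta:\Omega\to\fb$ be a smooth map with $d\Theta(0)=\id$, where $\Omega\subset\fb$ is an open set containing the ball $\{a\in\fa\;;\;\|a\|\le7\}$. Define $\Xi:\Omega\cap\fa\to\LL(\fb)$ by
$$\Xi(a)y=\frac d{ds}\Big|_{s=0}\Theta\big((sy)*a\big).$$
Then at least one of the maps $\Xi$, $d\Xi$, $d^2\Xi$ is unbounded on this ball.
\end{proposition}

\begin{proof}
Assume that all three are bounded. For given $K$ and $N$, and for $a\in Z$ with $\|a\|\le7$, put
\begin{equation}\label{F}
F(a)=\frac d{ds}\Big|_{s=0}\overline\Theta^V\big((sa,0)*(0,a)\big)=d\overline\Theta^V(0,a)\big(b(a)a,0\big)\in V .
\end{equation}
The second equality follows from (\ref{bch}). Since $e_t$ is a homomorphism, $F(a)$ is the $V$-component of the mean of the vectors $q_t\,\Xi(e_t(0,a))\,e_t(a,0)$. So there is a constant $M$, independent of $K$ and $N$, with
\begin{equation}\label{M}
\|F(a)\|\le M,\qquad\|d^2F(a)\|\le M\qquad\text{for }\|a\|\le7 .
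\end{equation}

Fix $m\ge1$ and let $K\ge m$. We shall prove that $|b_{m-1}|\le M7^{-m}$. For $\e\in\{-1,1\}^K$ define a vector $a_\e\in Z$ and a functional $\chi_\e\in V^*$, both of norm one, by
$$a_\e=\frac1K\sum_{k=1}^K\e_kz_k,\qquad\chi_\e(v)=\sum_{|S|=m}v_S\prod_{k\in S}\e_k .$$
For $0\le s\le7$ put $g(s)=\IE\,\chi_\e(F(sa_\e))$, where $\e$ is uniformly distributed.
\smallskip

1. First we show that
\begin{equation}\label{noise}
|g(s)|\le M(s/7)^m+25M/K .
\end{equation}
Let $\theta_1,\dots,\theta_K$ be signs with mean $s/7$, independent of each other and of $\e$. Fix $\e$, and in the expression $\IE_\theta F(7a_{\e\theta})$ replace the variables $\theta_k$ by their means, one at a time. All points involved have norm at most $7$. At each step the linear term of Taylor's formula has mean zero, so by (\ref{M}) the error is at most $\frac M2(7/K)^2$. Hence
$$\|\IE_\theta F(7a_{\e\theta})-F(sa_\e)\|\le25M/K .$$
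On the other hand, $\e'=\e\theta$ is uniformly distributed and independent of $\theta$, and $\IE_\theta\chi_{\e'\theta}=(s/7)^m\chi_{\e'}$. Therefore
$$\IE\,\chi_\e(F(7a_{\e\theta}))=\IE\,\chi_{\e'\theta}(F(7a_{\e'}))=(s/7)^mg(7).$$
Since $|g(7)|\le M$, we get (\ref{noise}).
\smallskip

2. The derivatives of $\Theta$ of order at most $m+2$ are bounded on some ball around $0$. The series $b(a)a$ converges in the Banach algebra $V$ for $\|a\|<2\pi$, with bounds independent of $K$. So by (\ref{F}) there are constants $\delta\in(0,1)$ and $c$, depending on $m$ but not on $K$ or $N$, such that
$$\Big\|F(a)-\sum_{j\le m}F_j(a)\Big\|\le c\|a\|^{m+1}\qquad\text{for }\|a\|\le\delta .$$
Here $F_j$ is the homogeneous Taylor polynomial of $F$ of degree $j$. For $j<m$ the polynomial $F_j(a_\e)$ in $\e$ is orthogonal to all products of $m$ distinct signs, so $\IE\,\chi_\e(F_j(a_\e))=0$. Put $J_{K,N}=\IE\,\chi_\e(F_m(a_\e))$. Then $|g(s)-J_{K,N}s^m|\le cs^{m+1}$, and (\ref{noise}) gives
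\begin{equation}\label{J}
|J_{K,N}|\le M7^{-m}+\frac{25M}{Ks^m}+cs\qquad\text{for }0<s\le\delta .
\end{equation}

3. Now fix $K$ and let $N\to\infty$. Let $P_k$ be the homogeneous Taylor polynomial of $\Theta$ of degree $k$ at $0$. By (\ref{F}),
$$F_m(a)=\sum_{k=1}^mb_{m-k}\,d\overline P_k^V(0,a)(a^{m-k+1},0).$$
The polynomials $\overline P_1,\dots,\overline P_m$ on the finite-dimensional space $\fh$ are bounded uniformly in $N$. Along a subsequence they converge to polynomials $Q_1=\id,Q_2,\dots,Q_m$. By Lemma~\ref{l:gap},
$$Q_k^V(au,a)=Q_k^Z(au,a)\,u\qquad\text{for all }a\in Z$$
whenever $u$ is one of the vectors $u_i$. These vectors are dense in a ball, and both sides are polynomials in $u$. So the equality holds for all $u\in V$. Replacing $u$ by $su$ and differentiating at $s=0$, we obtain
$$dQ_k^V(0,a)(au,0)=Q_k^Z(0,a)\,u .$$
Taking $u=a^{m-k}$, we see that along our subsequence
$$F_m(a)\longrightarrow\sum_{k=1}^mb_{m-k}\,Q_k^Z(0,a)\,a^{m-k}.$$
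As $Q_k^Z(0,a)\in Z$, the $k$th term is homogeneous of degree $m-k+1$ in $z_1,\dots,z_K$. So $\chi_\e$ annihilates all terms except the first one, which is $b_{m-1}a^m$. Consequently,
$$J_{K,N}\longrightarrow b_{m-1}\,\IE\,\chi_\e(a_\e^m)=b_{m-1}\,m!\binom KmK^{-m}.$$

Substitute this limit into (\ref{J}), let $K\to\infty$, and then let $s\to0$. We get $|b_{m-1}|\le M7^{-m}$. Since $M$ does not depend on $m$, the series $\sum_jb_jz^j$ converges for $|z|<7$. This is impossible, because its radius of convergence is $2\pi<7$.
\end{proof}

\section{A tower without a direct limit}\label{s:no}

For $n\in\w$ let $\g_n$ be the space of sequences $x=(x_k)_{k\ge1}$ in $\fb$ such that
$$x_k\in\fa\ \text{ for }k>n\qquad\text{and}\qquad\|x\|^2=\sum_{k\ge1}\frac{\|x_k\|^2}{k^2}<\infty .$$
With the coordinatewise product $*$, this is a Banach--Lie group $G_n$, namely the product of $B^n$ and the additive group of a Banach space. The groups $G_n$ form a tower. They are metabelian and contractible, their model spaces are separable and reflexive, and their exponential functions are identity maps. In particular, $G=\g$ as a set.

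Let $\pr_k:G\to B$ be the $k$th projection and $\iota_k:B\to G_k$ the inclusion of the $k$th factor. The homomorphisms $\pr_k$ separate points, so $\glim G_n$ is Hausdorff. The weights $1/k^2$ ensure that every neighborhood of $e$ in $G_0$ contains the image under $\iota_k$ of the ball of radius $7$ in $A$, for all large $k$.

\begin{proposition}\label{p:cone}
Let $\lambda:G\to H$ be a homomorphism to a Lie group that is smooth on each $G_n$. Then there are no linear maps $\pi_k:L(H)\to\fb$, constants $c_k$ and continuous seminorm $p$ on $L(H)$ such that
$$\pi_k\circ L(\lambda\circ\iota_k)=\id_\fb\quad\text{and}\quad\|\pi_k\xi\|\le c_k\,p(\xi)\qquad\text{for all $k\ge1$ and $\xi\in L(H)$}.$$
\end{proposition}

\begin{proof}
Assume that they exist. Let $\psi:U\to L(H)$ be a chart of $H$ at $e$ with $d\psi(e)=\id$. For $x\in\g_0$ with $\lambda(x)\in U$ and for $\xi\in L(H)$ put
$$\Psi(x,\xi)=d\psi\big(\xi\cdot\lambda(x)\big),$$
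where the dot denotes right translation. This map is smooth, and it is linear in $\xi$. Its derivatives $\partial_x^j\Psi(x,\xi)(y_1,\dots,y_j)$ are jointly continuous at the origin and multilinear in $(\xi,y_1,\dots,y_j)$. So there are $r>0$ and a continuous seminorm $p'$ on $L(H)$ such that, for $\|x\|\le r$, we have $\lambda(x)\in U$ and
$$p\big(\partial_x^j\Psi(x,\xi)(y_1,\dots,y_j)\big)\le p'(\xi)\,\|y_1\|\cdots\|y_j\|\qquad\text{for }j=0,1,2 .$$

Choose $k\ge7/r$ and put $\Theta=\pi_k\circ\psi\circ\lambda\circ\iota_k$. This is a smooth map with $d\Theta(0)=\id$, defined on an open subset of $B$ that contains the ball $\{a\in\fa\;;\;\|a\|\le7\}$. In the notation of Proposition~\ref{p:rigid},
$$\Xi(a)y=\pi_k\Psi\big(\iota_ka,\,L(\lambda\circ\iota_k)y\big).$$
Hence $\Xi$, $d\Xi$ and $d^2\Xi$ are bounded on this ball, contrary to Proposition~\ref{p:rigid}.
\end{proof}

To produce the seminorm $p$ we shall map $G$ into an auxiliary Fr\'echet--Lie group. The space $\ZZ$ acts on $W$ by commuting operators, so we can form the Banach--Lie group $W\rtimes\ZZ$. By (\ref{cocycle}), the formula
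$$\rho(x)=\exp(\sigma x,\zeta x)=\big(f(\zeta x)\sigma x,\,\zeta x\big)$$
defines a smooth homomorphism $\rho:B\to W\rtimes\ZZ$ with $L(\rho)=(\sigma,\zeta)$. Note that $\|x\|\le\|\sigma x\|+\|\zeta x\|$ for $x\in\fb$.

Let $\widetilde\ZZ$ be the Banach space of sequences $a=(a_k)_{k\ge1}$ in $\ZZ$ with $\|a\|=\sup_k\|a_k\|/k<\infty$. Let $\widetilde W$ be the Fr\'echet space of sequences $w=(w_k)_{k\ge1}$ in $W$ with
$$\|w\|_s=\sup_k\,e^{-k^{1+s}}\|w_k\|<\infty\qquad\text{for all }s>0 .$$
For the coordinatewise action, and also after complexification,
$$\Big\|\frac{a^jw}{j!}\Big\|_s\le2^{-j}\,\|w\|_{s/2}\,\sup_k\,e^{2k\|a\|+k^{1+s/2}-k^{1+s}} .$$
Hence $(a,w)\mapsto e^aw$ is an analytic action of $\widetilde\ZZ$ on $\widetilde W$. The semidirect product $\widetilde H=\widetilde W\rtimes\widetilde\ZZ$ is a Lie group, and it is regular, since its evolutions are obtained by two successive integrations. The homomorphism
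$$\widetilde\rho:G\to\widetilde H,\qquad\widetilde\rho(x)=(\rho(x_k))_{k\ge1},$$
is smooth on each $G_n$, being the composition of a continuous linear map with the exponential function of $\widetilde H$.

\begin{theorem}\label{t:no}
The above tower $(G_n)_{n\in\w}$ of Banach--Lie groups has the following properties:
\begin{enumerate}
\item it has no direct limit in the category of Lie groups, nor in the category of regular Lie groups;
\item the group $G$ has no Lie group structure for which the inclusions $G_n\to G$ are smooth and induce a topological isomorphism $\g\to L(G)$;
\item the complete topological Lie algebra $\g$ is not the Lie algebra of any regular Lie group;
\item the topological group $\glim G_n$ has no Lie group structure, modelled on any locally convex space, that makes the inclusions $G_n\to G$ smooth and admits a continuous exponential function.
\end{enumerate}
\end{theorem}

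\begin{proof}
In each case we obtain a contradiction with Proposition~\ref{p:cone}.
\smallskip

1. Let $\lambda:G\to H$ be a direct limit in either category. The groups $B$, $W\rtimes\ZZ$ and $\widetilde H$ are regular. So there are smooth homomorphisms $\Pi_k:H\to B$ and $\Pi:H\to\widetilde H$ with $\Pi_k\circ\lambda=\pr_k$ and $\Pi\circ\lambda=\widetilde\rho$. By the uniqueness in the universal property, the $k$th coordinate of $\Pi$ equals $\rho\circ\Pi_k$.

Put $\pi_k=L(\Pi_k)$, so that $\pi_k\circ L(\lambda\circ\iota_k)=\id$. For $\xi\in L(H)$ write $L(\Pi)\xi=(w,a)$ and put $p(\xi)=\|w\|_1+\|a\|$. Since $w_k=\sigma\pi_k\xi$ and $a_k=\zeta\pi_k\xi$, we have $\|\pi_k\xi\|\le e^{k^2}p(\xi)$.
\smallskip

2. If such a structure exists, take $H=G$ and $\lambda=\id$, and identify $L(H)$ with $\g$. The maps $\pi_k(x)=x_k$ satisfy $\|\pi_kx\|\le k\|x\|$, and the norm $\|\cdot\|$ is continuous on $\g$.
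\smallskip

3. Let $H$ be a regular Lie group with $L(H)=\g$. Since $G_n$ is simply connected, the inclusion $\g_n\to\g$ integrates to a unique smooth homomorphism $G_n\to H$ by \cite[Theorem 8.1]{Mil}. These homomorphisms combine to a homomorphism $\lambda:G\to H$, and we conclude as in the previous item.
\smallskip

4. Let $H$ be such a Lie group, and let $j:\g\to L(H)$ be the linear map induced by the inclusions. The homomorphisms $\pr_k$ and $\widetilde\rho$ are continuous on $H=\glim G_n$. Let $\xi\in L(H)$ and $x=\exp_H\xi$. Every continuous one-parameter subgroup of $B$ has the form $t\mapsto ty$. Applying this to the coordinates of $\exp_H(t\xi)$, we get $\exp_H(t\xi)=tx$, and differentiation gives $\xi=jx$. Conversely, for $x\in\g$ the curve $t\mapsto tx$ is a smooth one-parameter subgroup of $H$ with velocity $jx$, so $\exp_H(jx)=x$. Thus $\exp_H=j^{-1}$ is linear. The maps $\pi_k=\pr_k\circ\exp_H$ are therefore linear, and $\pi_k\circ j\circ\iota_k=\id$.

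Choose a continuous seminorm $p$ on $L(H)$ such that $\widetilde\rho(\exp_H\xi)=(w,a)$ satisfies $\|w\|_1\le1$ and $\|a\|\le1$ whenever $p(\xi)\le1$. Let $p(\xi)\le1/k$ and $y=\pi_k\xi$. Applying the choice of $p$ to $k\xi$ and to $\xi$, we get
$$\|\zeta y\|\le1\qquad\text{and}\qquad\|f(\zeta y)\sigma y\|\le e^{k^2}.$$
The operator $f(\zeta y)$ has the inverse $b(\zeta y)$, of norm at most $\sum_i|b_i|$. Hence $\|y\|\le1+e^{k^2}\sum_i|b_i|$. By homogeneity, $\|\pi_k\xi\|\le c_kp(\xi)$ for all $\xi$, with a suitable constant $c_k$.
\end{proof}

\section{Open Problems}\label{s:OP}

For a tower $(G_n)_{n\in\w}$ of Banach--Lie groups we now know the following:
\begin{itemize}
\item $\glim G_n$ is a regular Lie group if the tower is retractive, whatever the brackets are (Theorem~\ref{t:yes});
\item in particular, this is so for all towers of Hilbert--Lie groups (Corollary~\ref{c:Hilbert});
\item for separable reflexive model spaces, the direct limit in the category of Lie groups need not exist (Theorem~\ref{t:no}).
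\end{itemize}

Retractivity is not necessary for an individual tower, as is shown by towers of additive groups of Banach spaces. Our counterexample uses large copies of both $\ell_1^n$ and $\ell_\infty^n$, which leaves room between the last two items.

\begin{problem}
Does the conclusion of Theorem~\ref{t:yes} hold for all towers of Lie groups modelled on superreflexive Banach spaces?
\end{problem}

Our existence proof uses that the inclusions are embeddings. The opposite situation is also common in applications.

\begin{problem}
Let $G_0\subset G_1\subset\cdots$ be Banach--Lie groups with analytic inclusions such that the operators $L(G_n)\to L(G_{n+1})$ are compact. Is $\glim G_n$ always a Lie group?
\end{problem}

Finally, Theorem~\ref{t:no}(4) does not exclude Lie group structures without an exponential function.

\begin{problem}
Is the topological group $\glim G_n$ of Section~\ref{s:no} isomorphic to any Lie group at all?
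\end{problem}

\end{document}
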